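\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\MF}{\mathcal M_F(\IR^d)}
\newcommand{\hS}{\widehat S}
\newcommand{\vs}{\mathbf s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\large\bf Rare mutations under fluctuating selection and superBrownian motion in a random environment: a short proof}
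\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chetwynd-Diggle and Klimek used lookdown constructions to show that a rare type in the spatial Lambda-Fleming-Viot model with rapidly fluctuating selection rescales to superBrownian motion in a random environment. We prove this by applying the generator of the model to linear and quadratic functions of the population. A single lemma on perturbed test functions gives tightness and identifies the limit. Applied to a Green function, the same lemma gives the sparsity estimate which, in the neutral model, was obtained from duality. No particle representation or genealogy is needed. Our hypotheses are weaker than the original ones and can be met in every dimension.

\medskip
\noindent{\bf MSC 2020 Subject Classification:} Primary: 60F17, 60J68. Secondary: 60G57, 60K37, 92D15.
\end{abstract}

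\tableofcontents

\section{Introduction}

How does a new mutation spread through a spatially distributed population when selection acts alternately for and against it? While the mutation is rare, its carriers hardly compete with each other. Their families should therefore branch almost independently, linked only by the environment that they share.

This picture can be tested in the spatial Lambda-Fleming-Viot (SLFV) model of \cite{E08} and \cite{BEV}. For a neutral mutation, \cite{CDE} proved convergence to superBrownian motion, and \cite{CP} extended this to events whose impact does not vanish. Both papers control the competition between carriers through the coalescing dual. Fluctuating selection was introduced by \cite{BEK}, who considered two types of comparable abundance and found duality to be of limited use. The rare type was then treated by \cite{CDK}, who obtained as its limit the superBrownian motion in a random environment of \cite{M96}. They construct lookdown representations of the model and of the limit, estimate the spacings of the levels, and conclude with an averaging theorem and the Markov Mapping Theorem. The argument is detailed for a population without spatial structure and sketched in the spatial case. We know of no other proof. \cite{KR} work without a dual on a related problem, in which the environment is rough and constant in time.

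A direct generator calculation meets two obstacles. The first is that the environment takes the values $\pm1$, so the usual correction to a test function is discontinuous and cannot be fed to an approximate Laplacian. We avoid this by building the resolvent of the spatial motion into the correction. The resulting estimate, Lemma~\ref{lem:ptf}, involves only the supremum norm of the test function.

The second obstacle is the competition term, which is quadratic in the frequency of the rare type and is multiplied by the diverging strength of selection. Since Lemma~\ref{lem:ptf} needs no smoothness, we can apply it to the Green function of the spatial motion. The competition term then appears as a negative drift of a uniformly small functional, so its time integral is small.

The ingredients have well-known ancestors. Perturbed test functions go back to \cite{K73} and \cite{PSV}, and were used for this model by \cite{BEK} and \cite{CDK}. Corrections defined through resolvents are familiar from homogenisation, see \cite{KV}. Our use of the Green function is modelled on Tanaka formulae for collision local times, as in \cite{BEP}. The uniqueness argument for the limit is that of \cite{M96}.

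\subsection{Statement of main results}

We first describe the environment, the model and the limit.

\begin{definition}[Environment]
Let $\xi$ be a jointly measurable random field on $\IR^d$ with values in $\{-1,1\}$ and law $\pi$. Assume that $\IE_\pi[\xi(x)]=0$ and that $q(x,y)=\IE_\pi[\xi(x)\xi(y)]$ is continuous. The environment $\zeta_t$ is replaced by an independent copy of $\xi$ at each point of a Poisson process, and is constant in between.
\end{definition}

The rare type $\kappa_r$ and the common type $\kappa_c$ have positive fitnesses $\sigma(\kappa,\pm1)$. The symmetry condition $\IE_\pi[\sigma(\kappa_r,\xi)/\sigma(\kappa_c,\xi)-1]=0$ of \cite{CDK} says that
\[
\frac{\sigma(\kappa_r,\pm1)}{\sigma(\kappa_c,\pm1)}=1\pm\theta\qquad\text{for some }|\theta|<1.
\]
Replacing $\xi$ by $-\xi$ if necessary, we take $\theta\ge0$. Fix also $r>0$, $u\in(0,1]$ and $\vs\in[0,1]$. The scaling parameters $J,K,M,S,\hS$ are positive functions of $N$, with $J\ge1$ and $\vs\hS/S\le1$. Let $\cB(x)$ be the ball of radius $r/M$ about $x$.

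\begin{definition}[Scaled SLFV with fluctuating selection (SLFVFS)]\label{def:model}
Let $w^N_t(y)\in[0,1]$ denote the frequency of the rare type at $y$. The environment is resampled at rate $\hS^2$. Independently, events $(t,x)$ arrive with intensity $NM^d\dd t\dd x$. Each is selective with probability $\vs\hS/S$ and neutral otherwise. At an event:
\begin{enumerate}
\item A location $l$ is drawn uniformly from $\cB(x)$. Put $w=w^N_{t-}(l)$.
\item The parent is rare with probability $w$ if the event is neutral, and with probability
\[
\frac{(1+\theta\zeta_t(l))\,w}{1+\theta\zeta_t(l)\,w}
\]
if it is selective.
\item On $\cB(x)$, we set $w^N_t=(1-u/J)\,w^N_{t-}+(u/J)\ind_{\{\text{the parent is rare}\}}$.
\end{enumerate}
We write $X^N_t=Kw^N_t$ and identify this function with the measure $X^N_t(y)\dd y$.
\end{definition}

Let $\MF$ be the space of finite measures with the weak topology, and $C_b^\infty$ the space of smooth functions which are bounded together with each of their derivatives.

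\begin{definition}[SuperBrownian motion in a random environment (SBMRE)]\label{def:sbmre}
An SBMRE with parameters $(C_1,\alpha,b)$ is a continuous $\MF$-valued process $X$ such that, for every $\phi\in C_b^\infty$,
\[
\la X_t,\phi\ra-\la X_0,\phi\ra-\int_0^t\la X_s,C_1\Delta\phi+b^2\phi\ra\dd s
\]
is a local martingale with quadratic variation
\[
\int_0^t\Big(\alpha\la X_s,\phi^2\ra+2b^2\iint q(x,y)\phi(x)\phi(y)X_s(\mathrm dx)X_s(\mathrm dy)\Big)\dd s .
\]
\end{definition}

Its law is determined by that of $X_0$, see Appendix~\ref{app:unique}. Let $V_r$ be the volume of a ball of radius $r$, let $C(d)=\int_{|x|\le1}x_1^2\dd x=V_1/(d+2)$, and set
\[
b_N=\frac{\theta\vs uV_rN}{SJ},\qquad
\gamma_N=\begin{cases}1/K&\text{if }d=1,\\ (\log M)/K&\text{if }d=2,\\ M^{d-2}/K&\text{if }d\ge3.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$. Suppose that each $X^N_0$ has bounded support and that $X_0^N\to X_0$ in $\MF$. Suppose that, for some $C_1>0$ and $a,b\ge0$,
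\begin{equation}\label{eq:scaling}
M,\hS\to\infty;\quad \frac{\hS}{S}\to0;\quad \frac{C(d)ur^{d+2}N}{JM^2}\to C_1;\quad \frac{u^2V_rNK}{J^2M^d}\to a;\quad b_N\to b,
\end{equation}
and that
\begin{equation}\label{eq:sparsity}
(1+b_N\hS)\,\gamma_N\to0 .
\end{equation}
Then $X^N$ converges weakly in $D([0,\infty),\MF)$ to the SBMRE started from $X_0$ with parameters $(C_1,\alpha,b)$, where $\alpha=aV_r$.
\end{theorem}

This contains the main theorem of \cite{CDK}. There, as in the neutral theorem of \cite{CDE}, we understand the diffusion and branching constants of the superBrownian limit to be positive.

\begin{corollary}[\cite{CDK}, Section~1.1]\label{cor:CDK}
Suppose that the $X_0^N$ are supported in a fixed compact set and converge to $X_0$. Assume \eqref{eq:scaling} with $C_1,a>0$ and, for some $n\ge1$,
\[
J,K,S\to\infty;\qquad\frac{K}{JM^d}\to0;\qquad\frac{N^2}{KJ^2M^d}\to0;\qquad N\Big(\frac KJ\Big)^n\to0 .
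\]
Then the conclusion of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
By \eqref{eq:scaling}, $N\asymp JM^2$, $K\asymp JM^{d-2}$ and $b_N\hS=o(M^2)$. The last hypothesis gives $K/J\to0$, which forces $d=1$. The one before it then reads $M^3/K\to0$, and \eqref{eq:sparsity} follows.
\end{proof}

\begin{remark}[The sparsity condition]
As the proof shows, the hypotheses of Corollary~\ref{cor:CDK} can only be met when $d=1$. Those of Theorem~\ref{thm:main} hold in any dimension for $N=M^6$, $J=M^4$, $K=M^{d+2}$, $S=M^2$, $\hS=M$. Condition \eqref{eq:sparsity} also follows from $\hS M^d/K\to0$, the spatial counterpart of the condition $\hS/K\to0$ in the non-spatial theorem of \cite{CDK}.

If $a>0$, then $\gamma_N$ is of order $M/J$, $(\log M)/J$ and $1/J$ in the three cases. Taking $\vs=0$ therefore recovers the fixed radius theorem of \cite{CDE}, with the same sparsity condition. When $b>0$, competition should remove mass at a rate of order $\hS\gamma_N$, so we expect \eqref{eq:sparsity} to be necessary. We neither prove nor use this.
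\end{remark}

\begin{remark}[Conventions]\label{rem:conv}
Our statement differs from the printed one in \cite{CDK} in three small respects.
\begin{enumerate}
\item We have corrected constant factors in the limit. In their parametrisation, the diffusion parameter is $2C_1$ rather than $C_1$, and the quadratic variation parameter is $(aV_r,2b^2)$ rather than $(a,b^2)$. The values $2C_1$ and $aV_r$, and our reading of $C(d)$, agree with the neutral theorem as stated in \cite{CP}. The value $2b^2$ agrees with the non-spatial limit in Section~2.2 of \cite{CDK}.
\item We do not ask $q$ to vanish at infinity, which would contradict $q(x,x)=1$.
\item The choice of parent follows the generator in their Section~4.2, which leaves open where in the ball the environment is read. We read it at the parent. Remark~\ref{rem:centre} covers reading it at the centre.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper}

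Section~\ref{sec:gen} contains the generator calculations, which lead to an approximate martingale problem for $X^N$. In Section~\ref{sec:conv} we deduce tightness and identify the limit. Appendix~\ref{app:unique} recalls why the limit is unique.

\section{Dynamics of the rare type - generator calculations}\label{sec:gen}

\subsection{Scaling and the generator}

We work under the hypotheses of Theorem~\ref{thm:main}, take $N$ large, and usually omit it from the notation. Put
\[
\nu=\frac{uV_rN}{J},\qquad\delta=\frac{uV_rK}{JM^d},\qquad\eta=\frac{\vs\hS}{S},\qquad\beta=\nu\eta\theta=b_N\hS .
\]
These are the rate at which the population is replaced, the mass replaced in one event, the proportion of selective events, and the strength of selection. By \eqref{eq:scaling},
\begin{equation}\label{eq:orders}
\nu\asymp M^2,\qquad\nu\delta\to\alpha,\qquad\delta\to0,\qquad\eta\to0,\qquad\frac1J\le\frac{CM^{d-2}}{K}\le C\gamma_N .
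\end{equation}
We write $\|\cdot\|$ for the supremum norm, $\|\cdot\|_p$ for the $L^p$ norm and $|X|=\la X,1\ra$ for the total mass. Let $P\phi(x)$ be the average of $\phi$ over $\cB(x)$. The operator $P$ is symmetric and contracts every $L^p$ norm. Competition is measured by
\[
Q(X)=\frac1K\int X(y)^2\dd y,\qquad\text{which satisfies}\quad Q(PX)\le Q(X)\le|X| .
\]

In the state $(X,\zeta)$, with $X=Kw$, an event centred at $x$ adds to $X$ the function
\[
Z_x=\frac uJ\,(KI_x-X)\ind_{\cB(x)} .
\]
Here $I_x$ is the indicator that the parent is rare. Its mean is $p(x)$, where
\[
p=P\Big(w+\eta\theta\zeta w\,\frac{1-w}{1+\theta\zeta w}\Big).
\]
The fraction lies between $(1-2w)^+$ and $1$. Hence
\begin{equation}\label{eq:p}
|Kp(x)-PX(x)|\le\eta PX(x),\qquad\|Kp-PX-\eta\theta P(\zeta X)\|_1\le2\eta\theta\,Q(X),
\end{equation}
and in particular $Kp\le2PX$. Write $\cI[\,\cdot\,]=NM^d\int\IE[\,\cdot\,]\dd x$ for integration over events, the expectation being over $I_x$. Write $\IE_\pi$ for the operator which averages a function of $\zeta$ against $\pi$. The generator of $(X_t,\zeta_t)$ is
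\[
\cG F(X,\zeta)=\cI\big[F(X+Z_x,\zeta)-F(X,\zeta)\big]+\hS^2(\IE_\pi-1)F(X,\zeta).
\]
From the definition of $Z_x$,
\begin{equation}\label{eq:Z}
\begin{gathered}
\cI[Z_x]=\nu(KPp-X),\qquad\|Z_x\|_1\le\delta,\qquad\|Z_x\|\le K/J,\\
\cI\big[\|Z_x\|_1\big]\le\nu\int(Kp+PX)\dd x\le3\nu|X| .
\end{gathered}
\end{equation}

Fix $T>0$ and $H>\sup_N|X^N_0|$, and let
\[
\tau=\tau^N_H=\inf\{t:|X^N_t|\ge H\}.
\]
Then $|X_{t\wedge\tau}|\le H+\delta\le H+1$. Constants $C$ do not depend on $N$, on the state, or on the function $f$ below. Constants $C_H$ may in addition depend on $H$ and $T$.

Only events whose ball meets the support of $X$ have an effect, and each of them raises the rate of such events by a bounded amount. For fixed $N$, their number is thus dominated by a linear birth process. So $(X_t,\zeta_t)$ is a pure jump process with finitely many jumps on $[0,T]$ in expectation. Consequently
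\begin{equation}\label{eq:dynkin}
F(X_{t\wedge\tau},\zeta_{t\wedge\tau})-F(X_0,\zeta_0)-\int_0^{t\wedge\tau}\cG F(X_s,\zeta_s)\dd s
\end{equation}
is a martingale whenever $F$ is bounded on $\{|X|\le H+1\}$.

\subsection{Main results of this section}

Let $k\in\{1,2\}$. For bounded measurable functions on $(\IR^d)^k$, let $P_i$ denote $P$ acting on the variable $x_i$, and define
\[
L=\nu\sum_{i=1}^k(P_i^2-1),\qquad D=\sum_{i=1}^k\zeta(x_i)P_i^2,\qquad R=\hS^2(\hS^2-L)^{-1}.
\]
Thus $L$ generates $k$ independent random walks, and $R$ is their transition operator over an exponential time of mean $\hS^{-2}$. In the supremum norm, $\|R\|\le1$ and $\|D\|\le2$. We set
\[
A^N=L+b_N^2\,\IE_\pi DRD .
\]
Finally, put $\Gamma(f)=\cI[\la Z_x^{\otimes2},f\ra]$ if $k=2$, and $\Gamma(f)=0$ if $k=1$. By \eqref{eq:Z},
\begin{equation}\label{eq:Gamma}
|\Gamma(f)|\le3\nu\delta\,\|f\|\,|X|\le C\|f\|\,|X| .
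\end{equation}

The first lemma averages out the environment. The function $f$ in it may depend on $N$.

\begin{lemma}[Perturbed test functions]\label{lem:ptf}
Let $f$ be bounded and measurable on $(\IR^d)^k$. There is a function $\widetilde f$, depending also on $\zeta$, such that $\|\widetilde f-f\|\le C\|f\|/\hS$ and $F(X,\zeta)=\la X^{\otimes k},\widetilde f\ra$ satisfies
\[
\big|\cG F-\la X^{\otimes k},A^Nf\ra-\Gamma(f)\big|\le C_H\|f\|\Big(\frac1{\hS}+\beta Q(X)\Big)\qquad\text{for }|X|\le H .
\]
\end{lemma}

The second lemma shows that the error term is negligible.

\begin{lemma}[Sparsity estimate]\label{lem:sparse}
As $N\to\infty$,
\[
(1+\beta)\,\IE\int_0^{T\wedge\tau}Q(X_t)\dd t\to0 .
\]
\end{lemma}

Together they give an approximate martingale problem. For $\phi\in C_b^\infty$, let
\begin{equation}\label{eq:Lambda}
\Lambda^N_k(\mu)=\la\mu^{\otimes k},A^N\phi^{\otimes k}\ra+(k-1)\,\alpha\la\mu,\phi^2\ra .
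\end{equation}

\begin{proposition}\label{prop:mp}
Let $\phi\in C_b^\infty$, $k\in\{1,2\}$ and $f=\phi^{\otimes k}$.
\begin{enumerate}
\item[(a)] There is a martingale $Y^N$, started from $0$, such that
\[
\la X_{t\wedge\tau},\phi\ra^k=\la X^N_0,\phi\ra^k+\int_0^{t\wedge\tau}\Lambda^N_k(X_s)\dd s+Y^N_t+\epsilon^N_t,
\]
where $\IE[\sup_{t\le T}|\epsilon^N_t|]\to0$. If $k=1$, the predictable quadratic variation of $Y^N$ has density at most $C_H\|\phi\|^2$.
\item[(b)] Boundedly and locally uniformly,
\[
A^Nf\to Af:=C_1\Delta f+b^2\sum_{i,j=1}^kq(x_i,x_j)f .
\]
If $\phi\ge0$, then $A^N\phi\le b^2\phi+C_1\|\Delta\phi\|+o(1)$ uniformly on $\IR^d$.
\end{enumerate}
\end{proposition}

\subsection{Separation of timescales - proof of Lemma~\ref{lem:ptf}}

By \eqref{eq:p} and \eqref{eq:Z}, the function $\cI[Z_x]$ differs from $\nu(P^2X-X)+\beta P^2(\zeta X)$ by at most $2\beta Q(X)$ in $L^1$. Expand $(X+Z_x)^{\otimes k}$ and use the symmetry of $P$. For any bounded $\widetilde f$, this gives
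\begin{equation}\label{eq:raw}
\Big|\cG F-\big\la X^{\otimes k},\big(L+\beta D+\hS^2(\IE_\pi-1)\big)\widetilde f\big\ra-\Gamma(\widetilde f)\Big|\le2k\beta\,Q(X)\,|X|^{k-1}\|\widetilde f\| .
\end{equation}
We choose $\widetilde f=f+f_1+f_2$, where
\[
f_1=\frac{b_N}{\hS}\,RDf,\qquad f_2=\frac{b_N}{\hS}\,R(1-\IE_\pi)Df_1 .
\]
Then $\|f_j\|\le C\|f\|/\hS^j$ for $j=1,2$. Since $\IE_\pi Df=0$ and $R$ commutes with $\IE_\pi$, we have $\IE_\pi f_1=\IE_\pi f_2=0$. By the definition of $R$,
\[
(L-\hS^2)f_1=-\beta Df,\qquad(L-\hS^2)f_2=-\beta(1-\IE_\pi)Df_1 .
\]
Adding up,
\[
\big(L+\beta D+\hS^2(\IE_\pi-1)\big)\widetilde f=Lf+\beta\IE_\pi Df_1+\beta Df_2=A^Nf+\beta Df_2 .
\]
Now $\|\beta Df_2\|\le C\|f\|/\hS$, and $|\Gamma(\widetilde f)-\Gamma(f)|\le C_H\|f\|/\hS$ by \eqref{eq:Gamma}. Substituting in \eqref{eq:raw} proves the lemma.\qed

\subsection{Sparsity estimate - proof of Lemma~\ref{lem:sparse}}

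Let $h$ be the convolution kernel of $P^2$ on $\IR^d$, and let $g=(1-L)^{-1}h$, with $k=1$. Both functions are continuous, even and integrable. Let $\chi$ be the characteristic function of the uniform law on the ball of radius $r$ about $0$. It is real and square integrable, and $1-\chi(z)^2\ge c\,(|z|^2\wedge1)$ for some $c>0$. By Fourier inversion and $\nu\asymp M^2$,
\[
\|g\|\le\int\frac{\chi(z/M)^2\dd z}{1+\nu(1-\chi(z/M)^2)}\le C\int_{|z|\le M}\frac{\mathrm dz}{1+|z|^2}+CM^{d-2}\le CK\gamma_N .
\]

Apply Lemma~\ref{lem:ptf} with $k=2$ and $f(x,y)=2g(x-y)/K$, so that $\|f\|\le C\gamma_N$. Since $Lg=g-h$,
\[
\la X^{\otimes2},Lf\ra=2\la X^{\otimes2},f\ra-\frac4K\la X,P^2X\ra=2\la X^{\otimes2},f\ra-4Q(PX).
\]
Using $\|(A^N-L)f\|\le C\|f\|$ and \eqref{eq:Gamma}, we obtain, for $|X|\le H$,
\begin{equation}\label{eq:GF}
\cG F\le-4Q(PX)+C_H\gamma_N\big(1+\beta Q(X)\big).
\end{equation}
To pass from $Q(PX)$ to $Q(X)$, we apply the generator to $Q$ itself. By \eqref{eq:Z} and $Kp\le2PX$,
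\begin{equation}\label{eq:GQ}
\frac1\nu\,\cG Q=\frac2K\la X,KPp-X\ra+\frac1{\nu K}\cI\big[\|Z_x\|_2^2\big]\le4Q(PX)-2Q(X)+\frac{3|X|}{J}.
\end{equation}
Recall that $1/J\le C\gamma_N$, and that $\beta\gamma_N\to0$ by \eqref{eq:sparsity}. For large $N$, the sum of \eqref{eq:GF} and \eqref{eq:GQ} therefore gives
\[
\cG\big(F+Q/\nu\big)\le-Q(X)+C_H\gamma_N\qquad\text{for }|X|\le H .
\]
On $\{|X|\le H+1\}$ we have $|F+Q/\nu|\le C_H(\gamma_N+1/\nu)$. Taking expectations in \eqref{eq:dynkin} for this function yields
\[
\IE\int_0^{T\wedge\tau}Q(X_t)\dd t\le C_H\Big(\gamma_N+\frac1\nu\Big).
\]
The lemma follows from \eqref{eq:sparsity} and $(1+\beta)/\nu\le1/\nu+\eta\to0$.\qed

\subsection{The martingale problem - proof of Proposition~\ref{prop:mp}}

(a) Take $F$ from Lemma~\ref{lem:ptf} and let $Y^N$ be the martingale \eqref{eq:dynkin}. Up to time $\tau$, $F$ is within $C_H\|f\|/\hS$ of $\la X,\phi\ra^k$. By Lemmas~\ref{lem:ptf} and~\ref{lem:sparse}, we may replace $\cG F$ by $\la X^{\otimes k},A^Nf\ra+\Gamma(f)$ and absorb the difference in $\epsilon^N$.

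It remains to evaluate $\Gamma(f)$ when $k=2$. Since $\la Z_x,\phi\ra=\delta\,(I_xP\phi(x)-P(w\phi)(x))$ and $NM^d\delta=\nu K$,
\[
\Gamma(f)=\nu\delta K\int\Big(p\,(P\phi)^2-2p\,P\phi\,P(w\phi)+\big(P(w\phi)\big)^2\Big)\dd x .
\]
As $p\le2Pw$, the last two terms contribute at most $5\nu\delta\|\phi\|^2Q(X)$ in absolute value, which is negligible by Lemma~\ref{lem:sparse}. By \eqref{eq:p}, the first contributes $\nu\delta\la X,P[(P\phi)^2]\ra+O(\eta)$. This equals $\alpha\la X,\phi^2\ra+o(1)$, uniformly on $\{|X|\le H\}$.

For $k=1$, the density of the predictable quadratic variation before time $\tau$ is
\[
\cI\big[\la Z_x,\widetilde f\ra^2\big]+\hS^2\int\big(F(X,\xi)-F(X,\zeta)\big)^2\pi(\mathrm d\xi)\le3\nu\delta H\|\widetilde f\|^2+4\hS^2H^2\|\widetilde f-f\|^2,
\]
which is at most $C_H\|\phi\|^2$.

(b) The operator $P^2$ displaces a point by a symmetric random vector of length at most $2r/M$, whose covariance matrix is $2r^2/((d+2)M^2)$ times the identity. By \eqref{eq:scaling}, $\nu r^2/((d+2)M^2)\to C_1$. Taylor's theorem thus gives $Lf\to C_1\Delta f$ uniformly.

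Let $U^i$, $W$ and $\overline U^j$ be independent displacements in $(\IR^d)^k$ corresponding to $P_i^2$, $R$ and $P_j^2$. Then
\[
\IE_\pi DRDf(x)=\sum_{i,j=1}^k\IE\Big[q\big(x_i,(x+U^i+W)_j\big)\,f\big(x+U^i+W+\overline U^j\big)\Big].
\]
All three displacements tend to $0$ in probability, because $M\to\infty$ and $\IE|W|^2\le C/\hS^2$. The first claim follows, as $q$ and $f$ are bounded and continuous. For the second, use $q\le1$ and the uniform continuity of $\phi$.\qed

\begin{remark}\label{rem:centre}
Suppose that the environment is read at the centre of the ball. Then $P(\zeta X)$ becomes $\zeta PX$ in \eqref{eq:p}, and $D$ becomes $\sum_iP_i\zeta(x_i)P_i$. This only alters the vanishing displacements in the last formula, so all results hold as stated. In this variant one may also replace $w(l)$ by $Pw(x)$ in the choice of parent, since $Q(PX)\le Q(X)$.
\end{remark}

\section{Convergence of the SLFVFS - proof of Theorem~\ref{thm:main}}\label{sec:conv}

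Given Proposition~\ref{prop:mp}, the rest is standard. A sequence of c\`adl\`ag processes is called $C$-tight if it is tight and its limit points are continuous. We use two criteria.

By \cite{P02}, Theorem~II.4.1, $(X^N)$ is $C$-tight in $D([0,\infty),\MF)$ if
\begin{enumerate}
\item[(i)] for all $T,\varepsilon>0$ there is a compact set $\mathcal K$ with $\sup_N\IP[\sup_{t\le T}X^N_t(\mathcal K^c)>\varepsilon]<\varepsilon$;
\item[(ii)] $(\la X^N,\phi\ra)$ is $C$-tight for each $\phi$ in a separating class of bounded continuous functions containing $1$, such as $C_b^\infty$.
\end{enumerate}
By \cite{A78}, a uniformly bounded sequence of real c\`adl\`ag processes is tight if its increments over $[\rho_N,\rho_N+t_N]$ tend to $0$ in probability, for all uniformly bounded stopping times $\rho_N$ and all constants $t_N\to0$.

\subsection{Intensity estimate and tightness}

Let $0\le\phi\in C_b^\infty$ and let $\rho\le T\wedge\tau$ be a stopping time, which may depend on $N$. Proposition~\ref{prop:mp} with $k=1$ gives, uniformly in $t\le T$,
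\[
\IE\la X^N_{t\wedge\rho},\phi\ra\le\la X_0,\phi\ra+C_1HT\|\Delta\phi\|+o(1)+b^2\int_0^t\IE\la X^N_{s\wedge\rho},\phi\ra\dd s .
\]
Take for $\rho$ the first time that $\la X^N_t,\phi\ra\ge\varepsilon$, capped at $T\wedge\tau$. By the inequalities of Gr\"onwall and Markov,
\begin{equation}\label{eq:intensity}
\limsup_N\IP\Big[\sup_{t\le T\wedge\tau}\la X^N_t,\phi\ra\ge\varepsilon\Big]\le\frac{e^{b^2T}}{\varepsilon}\big(\la X_0,\phi\ra+C_1HT\|\Delta\phi\|\big).
\end{equation}
The choice $\phi=1$, $\varepsilon=H$ gives
\begin{equation}\label{eq:tau}
\limsup_N\IP[\tau^N_H\le T]\le e^{b^2T}|X_0|/H .
\end{equation}

Next take $\phi=\phi_0(\cdot/n)$, where $\phi_0\ge0$ is smooth, vanishes near the origin and equals $1$ outside the unit ball. For fixed $H$, the right side of \eqref{eq:intensity} tends to $0$ as $n\to\infty$. Together with \eqref{eq:tau}, this proves (i) for large $N$. Each of the finitely many remaining processes has bounded support on $[0,T]$ almost surely, so (i) holds.

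For (ii), the processes $\la X^N_{t\wedge\tau},\phi\ra$ are uniformly bounded. By Proposition~\ref{prop:mp}, their increments over $[\rho_N,\rho_N+t_N]$ are $O(t_N+\sqrt{t_N})+o(1)$ in $L^1$, so they are tight. Their jumps are at most $\delta\|\phi\|\to0$, so they are $C$-tight. By \eqref{eq:tau} the stopping can be removed. Hence $(X^N)$ is $C$-tight.

\subsection{Identification of the limit}

Let $X$ be a limit point. By Skorokhod's representation we may assume that, along a subsequence, $X^N\to X$ almost surely, locally uniformly in time. Let $\tau_H=\inf\{t:|X_t|\ge H\}$, which tends to infinity with $H$. The monotone map $H\mapsto\tau_H\in[0,\infty]$ is almost surely continuous at $H$ for all but countably many $H$. For such $H$ we have $\tau^N_H\to\tau_H$ almost surely.

Define $\Lambda_k$ by \eqref{eq:Lambda} with $A$ in place of $A^N$. By Proposition~\ref{prop:mp}(b), $\Lambda^N_k(\mu_N)\to\Lambda_k(\mu)$ whenever $\mu_N\to\mu$. Therefore
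\[
\la X^N_{t\wedge\tau^N_H},\phi\ra^k-\int_0^{t\wedge\tau^N_H}\Lambda^N_k(X^N_s)\dd s\;\longrightarrow\;\la X_{t\wedge\tau_H},\phi\ra^k-\int_0^{t\wedge\tau_H}\Lambda_k(X_s)\dd s,
\]
almost surely and boundedly. By Proposition~\ref{prop:mp}(a), the left side is a martingale up to an error which vanishes in $L^1$. Testing its increments against bounded continuous functions of finitely many past values shows that the right side is a martingale.

Thus $\la X_t,\phi\ra^k-\int_0^t\Lambda_k(X_s)\dd s$ is a continuous local martingale for $k=1,2$. Since $q(x,x)=1$, the drift for $k=1$ is $\Lambda_1(\mu)=\la\mu,C_1\Delta\phi+b^2\phi\ra$. By It\^o's formula, the quadratic variation of $\la X_t,\phi\ra$ has density
\[
\Lambda_2(X_t)-2\la X_t,\phi\ra\Lambda_1(X_t)=\alpha\la X_t,\phi^2\ra+2b^2\la X_t^{\otimes2},q\,\phi^{\otimes2}\ra .
\]
So every limit point is an SBMRE started from $X_0$. This process is unique in law, and Theorem~\ref{thm:main} is proved.\qed

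\appendix
\section{Uniqueness of superBrownian motion in a random environment}\label{app:unique}

Uniqueness is due to \cite{M96}, on whom \cite{CDK} also rely. See \cite{CRZ} for an extension to infinite initial measures. For a bounded field, Mytnik's approximate duality takes only a few lines. We give a version which includes the growth term and asks nothing of $q$ at infinity.

\begin{proposition}
Two processes satisfying Definition~\ref{def:sbmre}, with the same parameters and the same initial law, have the same law.
\end{proposition}

\begin{proof}
For bounded Borel $\phi\ge0$, let $U_t\phi$ be the mild solution of
\[
\partial_tv=C_1\Delta v-\tfrac\alpha2v^2,\qquad v_0=\phi .
\]
This is the log-Laplace semigroup of ordinary superBrownian motion. It preserves nonnegativity and is continuous under bounded pointwise convergence. If $\phi\in C_b^\infty$, then $v$ is smooth, with bounded derivatives on bounded time intervals. For $\psi\ge0$ put
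\[
\cE(\mu,\psi)=b^2\big(\la\mu^{\otimes2},q\,\psi^{\otimes2}\ra-\la\mu,\psi\ra\big)e^{-\la\mu,\psi\ra},
\]
which is uniformly bounded. Let $X$ be a solution and let $0\le\phi\in C_b^\infty$. Apply It\^o's formula to $\exp(-\la X_s,U_{t-s}\phi\ra)$, treating the time dependence of the test function by the usual Riemann sums. The resulting local martingale is bounded, so
\begin{equation}\label{eq:laplace}
\IE e^{-\la X_t,\phi\ra}=\IE e^{-\la X_0,U_t\phi\ra}+\int_0^t\IE\,\cE(X_s,U_{t-s}\phi)\dd s .
\end{equation}
This identity survives bounded pointwise limits, so it holds for all bounded Borel $\phi\ge0$.

Let $z(\lambda)=\la\mu,e^{\lambda\xi}\psi\ra$ and $G=e^{-z}$. Every derivative of $z$ is bounded in absolute value by $z$, so $|G'''|\le(z+3z^2+z^3)e^{-z}\le C$. Moreover $\IE_\pi G'(0)=0$ and $b^2\IE_\pi G''(0)=\cE(\mu,\psi)$. Taylor's theorem at $\lambda=b\sqrt{2/n}$ gives, uniformly in $\mu$ and $\psi\ge0$,
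\begin{equation}\label{eq:taylor}
\cE(\mu,\psi)=n\Big(\IE_\pi e^{-\la\mu,e^{\lambda\xi}\psi\ra}-e^{-\la\mu,\psi\ra}\Big)+O(n^{-1/2}).
\end{equation}

Let $y(t,\phi)$ be the difference of the values of $\IE e^{-\la X_t,\phi\ra}$ for the two solutions. Let $\bar y(t)\le1$ be the supremum of $|y(s,\phi)|$ over $s\le t$ and bounded Borel $\phi\ge0$. Fix $t$ and $\phi$, and put $y_s=y(s,U_{t-s}\phi)$. By \eqref{eq:laplace}, \eqref{eq:taylor} and the semigroup property, $y_s$ is absolutely continuous, $y_0=0$, and
\[
\Big|\frac{\mathrm d}{\mathrm ds}y_s+ny_s\Big|\le n\bar y(s)+Cn^{-1/2}\qquad\text{for almost every }s\le t.
\]
Hence
\[
|y(t,\phi)|\le\int_0^te^{-ns}\big(n\bar y(t-s)+Cn^{-1/2}\big)\dd s .
\]
The right side is nondecreasing in $t$, so it also bounds $\bar y(t)$. Gr\"onwall's inequality for $e^{nt}\bar y(t)$ now gives $\bar y(t)\le Ctn^{-1/2}$. Letting $n\to\infty$, we see that the one-dimensional distributions agree. Since the initial law was arbitrary, the laws of the processes agree, by \cite{EK}, Theorem~4.4.2 and Corollary~4.4.3.
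\end{proof}

\end{document}
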